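# Inference about Causal Effects with Invalid Instruments and Unknown Sample Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

Methods that tolerate invalid instruments generally take the sample to be representative. The cohorts used in Mendelian randomization often are not, and selection can move every valid instrument to the same wrong answer. We show that both problems can be solved together from the selected sample alone. The instruments are independent in the population and a majority are valid. The chance of being sampled is an unknown function of the exposure, the outcome and at most $a$ unknown instruments. Given at least $a+2$ valid instruments that do not act directly on selection, the causal effect is identified for every positive error density and selection function if and only if more than $a$ *invalid* instruments do not act directly on selection. The identifying information is the collider bias among the instruments. If all instruments are valid and the errors are Normal, no valid test of the effect has nontrivial power. We construct a confidence set that has finite-sample coverage under a smoothness bound and has length of order $n^{-1/2}$ under the identification condition. With Normal errors we find the optimal length up to constants, and the same set attains it.

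**Keywords:** Collider bias; Confidence interval; Invalid instrument; Mendelian randomization; Selection bias; Weak instrument.

## 1 Introduction

An instrumental variable analysis estimates the effect of an exposure on an outcome in spite of unmeasured confounding. It needs instruments that (A1) move the exposure, (A2) have no other route to the outcome, and (A3) are unrelated to the confounders. In Mendelian randomization the instruments are genetic variants, and two threats are prominent. The first is that some variants violate (A2) or (A3). The second is that taking part in a biobank depends on health and behaviour, often on the very exposure and outcome under study (Munafò et al., 2018; Hughes et al., 2019; Barry et al., 2026). The remedies for the first threat rely on agreement among valid instruments. They give no protection against the second, because selection preserves that agreement while changing the value agreed upon.

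The first threat has a large literature, surveyed by Kang et al. (2024). Kang et al. (2016) and Bowden et al. (2016) identified the effect when most instruments are valid, and Guo et al. (2018) weakened the majority to a plurality. Kang, Lee, Cai and Small (2020), our starting point, obtained valid inference by taking unions of confidence intervals. They also tested for no effect through the collider bias among independent instruments. Guo (2023) gave uniformly valid searching and sampling intervals, and recent developments include Mei et al. (2026) and Burman et al. (2026).

Corrections for the second threat typically use information on people outside the sample, such as an instrument for selection (Heckman, 1979; Tchetgen Tchetgen and Wirth, 2017; Gkatzionis et al., 2022). Otherwise they deliver bounds (Gabriel et al., 2022; Tudball et al., 2023). The closest work to ours is Evans and Didelez (2015). They showed that independence constraints in the population can generically undo selection when all variables are discrete. Tudball et al. (2023) used such constraints to narrow their bounds, and Chatterjee and Carroll (2005) used them in case-control studies. Tang et al. (2003) exploited the fact that selection on a response leaves the law of the covariates given the response unchanged. Zhang et al. (2016) studied additive noise models under outcome-dependent selection.

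This paper treats the two threats jointly, with no data on nonparticipants and no parametric model for participation. First, we give a necessary and sufficient condition for identification. It holds for every positive error density, not only generically, and it says that invalid instruments are what make selection correctable. Second, we construct a union confidence set with finite-sample coverage that allows weak instruments, invalid instruments and unknown selection at once. Third, we show that the set shrinks at the parametric rate, and we determine the order of the price paid for unknown selection in the Normal model. To our knowledge, none of these results was previously available. All proofs are in the Appendix.

## 2 Setup

### 2.1 Notation

Let $Z=(Z_1,\ldots,Z_L)^T$ be the candidate instruments, $D$ the exposure and $Y$ the outcome, and put $X=(D,Y)^T$. For $J\subseteq\{1,\ldots,L\}$, $Z_J$ is the corresponding subvector, and $Z_{-j}$ omits instrument $j$. The symbols $\mathrm{pr}$, $E$ and $\perp\!\!\!\perp$ refer to the population unless stated otherwise. Let $S$ indicate entry into the study, and let $Q$ be the law of $(Z,X)$ given $S=1$. The data are $n$ independent draws $(Z_{i\cdot},X_i)$ from $Q$. Norms are Euclidean unless marked.

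### 2.2 Model and Definition of Valid Instruments

Our reference model is the linear model with independent instruments:

$$D=Z^T\gamma^*+\xi,\qquad Y=Z^T\pi^*+D\beta^*+\epsilon. \tag{1}$$

Here $Z_1,\ldots,Z_L$ and the pair $(\xi,\epsilon)$ are mutually independent, no $Z_j$ is constant, and $(\xi,\epsilon)$ has a positive density on $\mathbb R^2$. The laws of the instruments and of the errors are unknown. Dependence between $\xi$ and $\epsilon$ represents confounding, and $\beta^*$ is the causal effect. Let $V^*=\{j:\pi_j^*=0\}$ be the set of valid instruments and $B^*$ its complement. The reduced form is

$$X=\sum_{j=1}^L\theta_j^*Z_j+e,\qquad \theta_j^*=(\gamma_j^*,\ \beta^*\gamma_j^*+\pi_j^*)^T,\qquad e=(\xi,\ \beta^*\xi+\epsilon)^T,$$

and $f$ denotes the density of $e$. Coverage of our confidence set needs much less than (1).

**Definition 2.1.** Instrument $j$ has *shift* $\theta\in\mathbb R^2$ if $Z_j\perp\!\!\!\perp(Z_{-j},X-\theta Z_j)$. It is *valid for* $\beta$ if it has a shift of the form $\gamma_j(1,\beta)^T$. Equivalently, $Z_j\perp\!\!\!\perp(Z_{-j},\,D-\gamma_jZ_j,\,Y-\beta D)$ for some $\gamma_j$.

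In model (1), instrument $j$ has shift $\theta_j^*$, and every $j\in V^*$ is valid for $\beta^*$. Definition 2.1 also lets the invalid instruments act nonlinearly, be confounded with the outcome, and depend on one another. Throughout, at least $v$ instruments are valid for $\beta^*$. The number $v$ is known and the identities of these instruments are not. In the notation of Kang et al. (2020), $v=L-\bar s+1$.

### 2.3 Model for Selection

We assume that

$$\mathrm{pr}(S=1\mid Z,X)=w(X,Z_{A^*}),\qquad |A^*|\le a, \tag{2}$$

with $\mathrm{pr}(S=1)>0$. The function $w$, the set $A^*$ and the participation rate are unknown. The choice $a=0$ permits arbitrary selection on the exposure and the outcome. A positive $a$ also permits variants that affect participation directly. Like $v$, the number $a$ can be varied in a sensitivity analysis.

In model (1), the selection probability may in addition carry positive factors $w_0(\xi,\epsilon)\prod_kw_k(Z_k)$. Reweighting the population by these factors changes the laws of the errors and the instruments, but it preserves (1) and its coefficients. Thus a separate stage of selection on unmeasured confounders is covered, with any regularity conditions read as applying to the reweighted laws.

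We call $\beta_0$ *compatible* with $Q$ if $Q$ arises, under some selection of the form (2), from some population in which at least $v$ instruments are valid for $\beta_0$.

## 3 Identification From Collider Bias

### 3.1 Motivation With Selection on the Exposure

Suppose that $\beta^*=0$, that the errors are standard bivariate Normal with correlation $\rho$, and that $w=\exp(-D^2/2)$. Under $Q$, the pair $(D,Y)$ given $Z$ is Normal with constant covariance and with means

$$Z^T\gamma^*/2\qquad\text{and}\qquad Z^T(\pi^*-\rho\gamma^*/2).$$

The sample therefore satisfies the two equations in (1) exactly, with the same valid instruments but with effect $-\rho$. A method that uses only the law of $(D,Y)$ given $Z$, such as the union of Anderson–Rubin intervals, will report $-\rho$. No overidentification test can reveal the error.

Selection does leave a trace. It multiplies the law of $Z$ by $\exp\{-(Z^T\gamma^*)^2/4\}$, so the instruments become dependent. The next lemma turns such dependence into a restriction that holds for every selection function.

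**Lemma 3.1.** *Suppose that (2) holds and that instrument $j$ has shift $\theta$. Let $J$ contain $A^*\setminus\{j\}$ but not $j$, and let $W$ collect the instruments outside $J\cup\{j\}$. Under $Q$, the law of $W$ given $(X,Z_j,Z_J)$ equals the population law of $W$ given $(X-\theta Z_j,Z_J)$. In particular,*

$$Z_j\perp\!\!\!\perp W\mid(X-\theta Z_j,\ Z_J)\qquad\text{under }Q. \tag{3}$$

Kang et al. (2020) noted that, when there is no effect, conditioning on $Y$ creates no dependence between a valid instrument and the others. Relation (3) extends that idea to every effect size and to selected samples. The pair $(D,Y)$ is a collider, and the bias from conditioning on it disappears once the contribution of $Z_j$ is subtracted. The question is whether a wrong $\theta$ can also make it disappear.

### 3.2 A Necessary and Sufficient Condition

**Theorem 3.2.** *Suppose that (1) and (2) hold and that every $\gamma_j^*\ne0$. Suppose also that $v>L/2$ and $|V^*\setminus A^*|\ge a+2$.*

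*(a) If $|B^*\setminus A^*|>a$, then for every positive error density and every positive $w$, the only value compatible with $Q$ is $\beta^*$.*

*(b) Suppose that $|B^*\setminus A^*|\le a$, the instruments are bounded, and the errors are independent standard Normal. Then for each $\beta_0\in\mathbb R$ there is a positive $w(X,Z_{A^*})$ under which $\beta_0$ is compatible with $Q$.*

When $a=0$, the condition in (a) is simply that *at least one instrument is invalid*. The reason is geometric. The shifts of the valid instruments all lie on one line, so the other valid instruments may register a displacement of $(D,Y)$ in only one direction. An invalid instrument supplies a second direction. We need not know which instrument does so.

The majority is used only in the last step of the proof. If also $|B^*\setminus A^*|\ge a+2$, the same argument identifies every $\theta_j^*$. Then, for any $v\ge1$, the compatible values are exactly the ratios $\beta^*+\pi_j^*/\gamma_j^*$ shared by at least $v$ instruments, as they would be in a representative sample.

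### 3.3 When Nothing Can Be Learned

Part (b) above uses a particular selection function. The next result holds for all of them. Call a test of $\beta=\beta_0$ *honest* if it has size at most $\alpha$ over all models (1) with effect $\beta_0$ and valid set $V^*$, under all selection of the form (2).

**Theorem 3.3.** *Suppose that (1) and (2) hold, with any $w$. For every $n$, an honest test of $\beta=\beta_0$ rejects with probability at most $\alpha$ under $Q$ in each of the following cases.*

*(a) $|A^*\cup B^*|\le a$, and $\xi-\tau\epsilon\perp\!\!\!\perp\epsilon$ for some $\tau$ with $1+\tau(\beta^*-\beta_0)\neq0$.*

*(b) The test keeps its size when the selection probability may be any function of $(X,Z_A,\xi,\epsilon)$ with $|A|\le a$.*

The independence in (a) holds for all Normal errors and for all unconfounded errors. With such errors and only valid instruments, no honest test has nontrivial power, except possibly at one value of $\beta_0$. Part (b) shows that some restriction like (2) is unavoidable.

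## 4 A Union Confidence Set Under Unknown Selection

### 4.1 Procedure

Assume $L\ge2a+2$. In this subsection and in Section 5, the instruments take values in $\{0,1,2\}$, as genotypes do. We first build a region for each shift by testing (3), and then let the regions vote.

Fix $j$ and a set $J\not\ni j$, and define $W$ as in Lemma 3.1. Let $\psi(W)$ be a vector of features with $\|\psi\|\le1$. Two natural choices are the *indicator features*, which list $1\{W=z\}$ for all values $z$, and the *linear features* $W/(2\sqrt L)$. For a valid $j$ with shift $\theta_j^*$, put

$$m_{j,J}(t)=E\{\psi(W)\mid X-\theta_j^*Z_j=t,\ Z_J=0\}.$$

The investigator supplies constants $\bar\theta$ and $M$ for which the following holds.

**(R)** For each valid $j$, we have $\|\theta_j^*\|_\infty\le\bar\theta$. Moreover, $m_{j,J}$ is $M$-Lipschitz whenever $J\supseteq A^*\setminus\{j\}$, $|J|\le2a$ and $\mathrm{pr}(Z_J=0)>0$.

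Condition (R) concerns the population only and places no restriction on $w$. In model (1), the Jacobian of $m_{j,J}$ is the conditional covariance of $\psi(W)$ and $\nabla\log f(e)$. So a finite $M$ exists if $\nabla\log f$ is bounded or Lipschitz, as it is for Normal and multivariate $t$ errors.

For $z=0,1$, let group $z$ consist of the individuals with $Z_{ij}=z$ and $Z_{iJ}=0$. For $x\in\mathbb R^2$, find the member $i$ of group $z$ whose $X_i$ is nearest to $x$, breaking ties by index. Set $\hat m_z(x)=\psi(W_i)$ and $d_z(x)=\|X_i-x\|$. At the true shift, $\hat m_1(t+\theta)$ and $\hat m_0(t)$ estimate the same quantity.

To compare them, let $\phi_1,\phi_2,\ldots$ enumerate the tent functions

$$\phi(t)=(1-|t_1-o_1|/r)_+\,(1-|t_2-o_2|/r)_+$$

with rational centre $o$ and rational half-width $r>0$. Define

$$U_\ell(\theta)=\int\phi_\ell(t)\{\hat m_1(t+\theta)-\hat m_0(t)\}\,dt,\qquad b_\ell(\theta)=\int\phi_\ell(t)\{d_1(t+\theta)+d_0(t)\}\,dt.$$

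We can write $U_\ell(\theta)=\sum_ic_i\psi(W_i)$, with weights that depend only on $\ell$, $\theta$ and the $(X_i,Z_{ij},Z_{iJ})$. Let $\sigma_\ell(\theta)^2=\sum_ic_i^2$. We say that $\theta$ *passes test* $(j,J)$ if either group is empty or if

$$\|U_\ell(\theta)\|\le Mb_\ell(\theta)+\kappa_\ell\,\sigma_\ell(\theta)\quad\text{for all }\ell\le n,\qquad \kappa_\ell=1+\sqrt{2\log\frac{vL^a\ell(\ell+1)}{\alpha}}. \tag{4}$$

Adding a worst-case matching bias to the critical value follows Armstrong and Kolesár (2021).

Since $A^*$ is unknown, we take a union. With $A$ and $A'$ ranging over the subsets of $\{1,\ldots,L\}\setminus\{j\}$ of size at most $a$, let

$$\mathcal R_j=\bigcup_A\bigcap_{A'}\big\{\theta\in[-\bar\theta,\bar\theta]^2:\ \theta\text{ passes test }(j,A\cup A')\big\}.$$

The union protects coverage. The intersection ensures that every retained $\theta$ has passed at least one test to which Lemma 3.1 applies. When $a=0$, there is one test per instrument. Finally, let

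$$C_{1-\alpha}=\big\{\beta_0:\ \text{at least }v\text{ of the regions }\mathcal R_j\text{ meet the line }\{t(1,\beta_0)^T:t\in\mathbb R\}\big\}. \tag{5}$$

This is a union over the possible valid sets, as in Kang et al. (2020). It is evaluated by counting votes, as in Guo (2023).

**Theorem 4.1.** *Suppose that at least $v$ instruments are valid for $\beta^*$ in the sense of Definition 2.1, and that (2) and (R) hold. Then, for every $n$, the set $C_{1-\alpha}$ contains $\beta^*$ with probability at least $1-\alpha$.*

The theorem does not assume model (1), a valid majority, instrument strength, or identification. The selection function may be discontinuous and may vanish on large regions.

### 4.2 An Exact Test With Normal Instruments

Kang et al. (2020) derive their collider bias test under Normal instruments and errors. In that model, one regression tests (3) exactly, and neither $M$ nor $\bar\theta$ is needed.

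**Theorem 4.2.** *Suppose that (1) and (2) hold with Normal instruments and Normal errors, and that $n\ge L+3$. Take $j$, $J$ and $W$ as in Lemma 3.1, with $|J|\le2a$. Regress $W$ on $(1,\,X-\theta Z_j,\,Z_J,\,Z_j)$. At $\theta=\theta_j^*$, the $F$ form of Hotelling's statistic for the coefficient of $Z_j$ has the $F$ distribution with $L-1-|J|$ and $n-L-2$ degrees of freedom, whatever $w$ is. If this test replaces (4), at level $\alpha/(vL^a)$ and with $\theta$ ranging over $\mathbb R^2$, then (5) has coverage at least $1-\alpha$.*

## 5 Length of the Confidence Set

### 5.1 General Errors

The number of instruments is fixed in this section. The first result shows that identification comes with the parametric rate, although both $f$ and $w$ are unknown.

**Theorem 5.1.** *Suppose that the conditions of Theorem 3.2(a) and (R) hold, with indicator features. Suppose that each instrument takes the values $0$ and $1$ with positive probability, and that $f$ and $w$ are bounded away from zero on compact sets. Then*

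$$\sup_{\beta_0\in C_{1-\alpha}}|\beta_0-\beta^*|=O_p(n^{-1/2}).$$

### 5.2 The Optimal Length With Normal Errors

Theorem 3.3 suggests that precision must deteriorate as the invalid instruments become nearly valid. We now quantify this. Let $\mathcal N(K)$ be the class of models (1) with at least $v$ valid instruments that satisfy the following conditions:

- $\mathrm{pr}(Z_j=z)\ge1/K$ for every $j$ and for $z=0,1$;
- $|\beta^*|$, $\|\gamma^*\|_\infty$ and $\|\pi^*\|_\infty$ are at most $K$;
- $(\xi,\epsilon)$ is centred Normal, and its covariance $\Sigma$ has eigenvalues in $[1/K,K]$.

Use indicator or linear features, and choose $\bar\theta$ and $M$ so that (R) holds throughout $\mathcal N(2K)$. The proof shows that this is possible. Let $\mathcal X$ be a square containing $\mathrm{supp}\,\phi_1+[-\bar\theta,\bar\theta]^2$.

Three quantities govern the length. The first is the strength $g>0$ of the instruments, where we assume $g\le|\gamma_j^*|\le Kg$ for all $j$. The second is the error correlation $\rho$. The third is $p$, the $(a+1)$th largest of the $|\pi_k^*|$ over $k\notin A^*$. The identification condition of Theorem 3.2 is $p>0$. We use the convention $1/0=\infty$.

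**Theorem 5.2.** *Fix $\alpha'\in(0,1)$ and $\eta>0$. Consider a model in $\mathcal N(K)$ as above, with $v>L/2$ and $|V^*\setminus A^*|\ge a+2$. There are positive constants $c_1,c_2$, not depending on $n$, $g$, $p$, $\rho$ or $w$, for which the following hold.*

*(a) Suppose that $w\ge\eta\,\mathrm{pr}(S=1)$ whenever $X\in\mathcal X$, and that $\sqrt n\,g\min(g,p)\ge c_1$. With probability at least $1-\alpha'$,*

$$\sup_{\beta_0\in C_{1-\alpha}}|\beta_0-\beta^*|\le\frac{c_1}{\sqrt n\,g}\left(\frac1p+\frac{|\rho|}{g}\right). \tag{6}$$

*(b) Suppose that $A^*$ is empty, and let $w$ be arbitrary. Let $C'$ be any confidence set with coverage $1-\alpha$, under all selection of the form (2), over the models in $\mathcal N(2K)$ that have the true law of $Z$ and in which all of $V^*$ is valid. With probability at least $1-2\alpha-\alpha'$,*

$$\mathrm{diam}(C')\ge c_2\left\{\min\left(1,\frac1{\sqrt n\,gp}\right)+|\rho|\min\left(1,\frac1{\sqrt n\,g^2}\right)\right\}. \tag{7}$$

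Under the conditions of both parts, (6) and (7) have the same order. The lower bound holds at each such distribution, not only in the worst case. It also applies to a competitor who knows the valid instruments, the law of $Z$, and that the errors are Normal. The set (5) uses none of this knowledge.

A representative sample gives length of order $1/(\sqrt n\,g)$. Unknown selection therefore multiplies the optimal length by a factor of order $1/p+|\rho|/g$. Under the overlap condition in (a), with $A^*$ empty, $\alpha<1/2$ and $|\rho|$ bounded away from zero, an honest set can shrink to a point if and only if $\sqrt n\,g\min(g,p)\to\infty$. This condition replaces the usual strong-instrument requirement $\sqrt n\,g\to\infty$.

## 6 Discussion

We have shown that collider bias among independent instruments can correct for unknown sample selection while a minority of the instruments is invalid. We gave the exact condition for this correction, a confidence set with finite-sample coverage, and the optimal order of its length with Normal errors. One practical implication is that discarding all variants suspected of pleiotropy may discard the information needed to remove selection bias.

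The results have limits. They need individual-level data, and the identification and length results need a continuous exposure and outcome. Independence of the instruments in the population is essential, so dependence due to ancestry or assortative mating must be dealt with first. The impossibility results use the fact that the participation rate is unknown. The constants in Section 5 depend on $L$ and have not been optimized, and we report no numerical study. Efficient pooling of many weak variants and nonlinear causal effects are left open.

## A Appendix

**Proof of Lemma 3.1.** The density of $Q$ with respect to the population law is a function of $(X,Z_j,Z_J)$. So the law of $W$ given these variables is the same under both. Conditioning on them is the same as conditioning on $(X-\theta Z_j,Z_j,Z_J)$. In the population, $Z_j$ is independent of $(W,Z_J,X-\theta Z_j)$, so it can be dropped from the conditioning. ∎

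The key step in identification is that a posterior law in a location model cannot be periodic.

**Lemma A.1.** *Let $W$ and $e$ be independent, where $e$ has a positive density $f$ on $\mathbb R^2$. Suppose that $\mu(W)\in\mathbb R^2$ is not concentrated on a line. Let $G(t,\cdot)$ be the law of $W$ given $\mu(W)+e=t$. If $G(t+\delta,\cdot)=G(t,\cdot)$ for almost every $t$, then $\delta=0$.*

**Proof.** Let $h$ be the density of $\mu(W)+e$. Then $G(t,\cdot)$ has density $z\mapsto f\{t-\mu(z)\}/h(t)$ with respect to the law of $W$. Put $r(t)=f(t+\delta)/f(t)$. By the hypothesis and Fubini's theorem, almost every value $z$ of $W$ satisfies

$$r\{t-\mu(z)\}=h(t+\delta)/h(t)\quad\text{for almost every }t.$$

Choose three such values $z_0,z_1,z_2$ whose images under $\mu$ are not collinear. Then $r$ is invariant, almost everywhere, under the lattice $\Lambda$ generated by $\mu(z_1)-\mu(z_0)$ and $\mu(z_2)-\mu(z_0)$.

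Let $F(t)=\sum_{\lambda\in\Lambda}f(t+\lambda)$. Its integral over a cell of $\Lambda$ is one, so $0<F<\infty$ almost everywhere. The invariance of $r$ gives $F(t+\delta)=r(t)F(t)$. Hence $f/F$ has period $\delta$.

The translates of $f/F$ by $\Lambda$ sum to one, so its integral over $\mathbb R^2$ equals the area of a cell. A positive integrable function on $\mathbb R^2$ has no nonzero period. Thus $\delta=0$. ∎

**Proof of Theorem 3.2.** (a) Let $\beta_0$ be compatible with $Q$, through a second population whose selection involves a set $A$. Both populations have more than $L/2$ valid instruments, so some $j\in V^*$ is valid in both. Let $\theta=\gamma_j(1,\beta_0)^T$ be its shift in the second population.

Put $J=(A\cup A^*)\setminus\{j\}$, and define $W$ accordingly. Since $|A|\le a$, the vector $W$ includes a valid instrument and an invalid one. Their shifts $\theta_k^*$ are linearly independent, because $\gamma_k^*\neq0$ for the first and $\pi_k^*\ne0$ for the second. The instruments are independent and nonconstant, so $\mu(W)=\sum_{k\notin J\cup\{j\}}\theta_k^*Z_k$ is not concentrated on a line. Let $G$ be as in Lemma A.1.

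Put $T=X-\theta Z_j$ and $\delta=\theta-\theta_j^*$. By Lemma 3.1 for the true population, the law of $W$ given $(T,Z_j,Z_J)$ under $Q$ is

$$G\Big(T+\delta Z_j-\sum_{k\in J}\theta_k^*Z_k,\ \cdot\Big).$$

By Lemma 3.1 for the second population, this law does not depend on $Z_j$.

Because $f$ and $w$ are positive, the law of $(T,Z_j,Z_J)$ under $Q$ has the same null sets as the product of Lebesgue measure and the population laws of $Z_j$ and $Z_J$. By Fubini's theorem there are values $z\ne z'$ of $Z_j$ such that $G(t+\delta z,\cdot)=G(t+\delta z',\cdot)$ for almost every $t$. Lemma A.1 gives $\delta=0$. Since $\gamma_j^*\ne0$, it follows that $\beta_0=\beta^*$.

(b) Let $P$ be the population law, and let $P'$ be the same model with $\beta_0$ in place of $\beta^*$. Then

$$\frac{dP}{dP'}=\exp\Big\{\tfrac12(y-\beta_0d)^2-\tfrac12(y-\beta^*d)^2+(\beta_0-\beta^*)\,d\,z^T\pi^*\Big\}.$$

Take

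$$w\propto\exp\Big\{-\|x\|^4-(\beta_0-\beta^*)\,d\sum_{k\in A^*}\pi_k^*z_k\Big\},\qquad w'\propto w\,\frac{dP}{dP'}.$$

Both functions are bounded, so they can be scaled to be probabilities. The function $w'$ depends only on $x$ and $z_{B^*\setminus A^*}$, so it satisfies (2). Selecting from $P'$ with $w'$ gives the same law as selecting from $P$ with $w$. ∎

**Lemma A.2.** *Let $Q'$ have density $r$ with respect to a population law $P'$. Selecting from $P'$ with probability $\min(1,ur)$ gives a law that converges to $Q'$ in total variation as $u\downarrow0$.*

**Proof.** The selected law has density proportional to $\min(1/u,r)$. This function increases to $r$, so it converges to $r$ in $L^1(P')$. ∎

**Proof of Theorem 3.3.** By Lemma A.2, it suffices to find a model $P'$ of the form (1), with effect $\beta_0$ and valid set $V^*$, for which $dQ/dP'$ depends only on variables on which selection is allowed to depend.

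(a) Put $\nu=\xi-\tau\epsilon$ and $\lambda=1+\tau(\beta^*-\beta_0)$. Define $P'$ by

$$D=(Z^T\gamma^*+\xi)/\lambda,\qquad Y=Z^T\pi^*+D\beta_0+\epsilon.$$

Under both $P$ and $P'$,

$$\nu=D-\tau(Y-\beta^*D)-Z^T(\gamma^*-\tau\pi^*).$$

The map from $(D,Y)$ to $(\nu,\epsilon)$ has determinant $1$ under $P$ and $\lambda$ under $P'$. Since $\nu\perp\!\!\!\perp\epsilon$, the density of $\nu$ cancels from the likelihood ratio, leaving

$$\frac{dP}{dP'}=\frac{f_\epsilon(y-\beta^*d-z^T\pi^*)}{|\lambda|\,f_\epsilon(y-\beta_0d-z^T\pi^*)},$$

where $f_\epsilon$ is the density of $\epsilon$. Thus $dQ/dP'\propto w\,dP/dP'$ depends only on $(x,z_{A^*\cup B^*})$.

(b) Let $P'$ be the true model with $\beta_0$ in place of $\beta^*$, and let $f_0$ be the density of the errors. In terms of the errors $(\xi,\epsilon)$ of $P'$,

$$\frac{dP}{dP'}=\frac{f_0\{\xi,\ \epsilon+(\beta_0-\beta^*)d\}}{f_0(\xi,\epsilon)}.$$

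So $dQ/dP'$ depends only on $(x,z_{A^*},\xi,\epsilon)$. ∎

**Proof of Theorem 4.1.** Fix a valid $j$ and a set $J\supseteq A^*\setminus\{j\}$ with $j\notin J$ and $|J|\le2a$. Write $m=m_{j,J}$. Condition on $\mathcal F=\sigma\{(X_i,Z_{ij},Z_{iJ}):i\le n\}$, and suppose that both groups are nonempty.

By Lemma 3.1, the vectors $\psi(W_i)$ are conditionally independent, with mean $m(X_i-z\theta_j^*)$ in group $z$. Let $\zeta_i$ be $\psi(W_i)$ minus this mean, so that $E(\|\zeta_i\|^2\mid\mathcal F)\le1$. Define

$$H_\ell(\delta)=\int\phi_\ell(t)\{m(t+\delta)-m(t)\}\,dt.$$

By (R), the conditional mean of $\hat m_z(x)$ is within $Md_z(x)$ of $m(x-z\theta_j^*)$. Hence, for every $\theta$,

$$\Big\|U_\ell(\theta)-H_\ell(\theta-\theta_j^*)-\sum_ic_i\zeta_i\Big\|\le Mb_\ell(\theta). \tag{8}$$

Take $\theta=\theta_j^*$, where $H_\ell(0)=0$. The variable $\|\sum_ic_i\zeta_i\|$ has conditional mean at most $\sigma_\ell$. It changes by at most $2|c_i|$ when $W_i$ is changed.

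McDiarmid's (1989) inequality states that a function of independent variables with bounded differences $k_i$ exceeds its mean by $t$ with probability at most $\exp(-2t^2/\sum_ik_i^2)$. So $\|\sum_ic_i\zeta_i\|>\kappa_\ell\sigma_\ell$ with probability at most $\alpha/\{vL^a\ell(\ell+1)\}$. Summing over $\ell$ shows that $\theta_j^*$ fails test $(j,J)$ with probability at most $\alpha/(vL^a)$.

Now take $A=A^*\setminus\{j\}$. There are at most $L^a$ sets $A'$, and each $J=A\cup A'$ is of the kind just considered. So $\theta_j^*\notin\mathcal R_j$ with probability at most $\alpha/v$. A union bound over $v$ valid instruments completes the proof. ∎

**Proof of Theorem 4.2.** In the population, $W$ given $(X-\theta_j^*Z_j,Z_J)$ is Normal, with affine mean and a constant nonsingular covariance. By Lemma 3.1, the sample follows a Normal multivariate regression conditionally on the regressors, and the coefficient of $Z_j$ is zero. The design has full rank almost surely, because $Q$ has a density.

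With $k$ regressors and $q$ responses, the $F$ form of Hotelling's statistic for one null coefficient vector has the $F_{q,\,n-k-q+1}$ distribution (Anderson, 2003, Chapters 5 and 8). Here $k=4+|J|$ and $q=L-1-|J|$. Coverage follows from the last paragraph of the preceding proof. ∎

The next lemma controls all values that pass a test at once, with no logarithmic loss.

**Lemma A.3.** *Take $j$, $J$ and $H_\ell$ as in the proof of Theorem 4.1, and fix $\ell_0$. Let $\mathcal X$ be a square containing $\mathrm{supp}\,\phi_\ell+[-\bar\theta,\bar\theta]^2$ for all $\ell\le\ell_0$. Suppose that, for $z=0,1$ and all Borel sets $I\subseteq\mathcal X$,*

$$Q(X\in I,\ Z_j=z,\ Z_J=0)\ge\eta_0\,\mathrm{area}(I).$$

*Then, with probability at least $1-\alpha'$, every $\theta\in[-\bar\theta,\bar\theta]^2$ that passes test $(j,J)$ satisfies*

$$\max_{\ell\le\ell_0}\|H_\ell(\theta-\theta_j^*)\|\le c_0n^{-1/2}.$$

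*The constant $c_0$ depends only on $\alpha',\eta_0,\mathcal X,\ell_0,M$ and $\kappa_{\ell_0}$.*

**Proof.** Write $|\cdot|$ for area. Since $\|H_\ell\|\le2|\mathcal X|$, we may assume that $n$ is large, and in particular that $n\ge\ell_0$. Let $\mathcal E$ be the event that both groups have a member in $\mathcal X$. It fails with probability at most $2e^{-n\eta_0|\mathcal X|}$.

*Distances.* On $\mathcal E$, we have $d_z\le\mathrm{diam}\,\mathcal X$ on $\mathcal X$. Let $x\in\mathcal X$ and $r\le\mathrm{diam}\,\mathcal X$. Shrinking $\mathcal X$ towards $x$ by the factor $r/\mathrm{diam}\,\mathcal X$ shows that the disc of radius $r$ about $x$ meets $\mathcal X$ in area at least $r^2/2$. So $d_z(x)>r$ with probability at most $e^{-n\eta_0r^2/2}$. Integrating this tail, the variable $\Xi=\sum_z\int_{\mathcal X}d_z^2$ satisfies

$$E(\Xi\,1_{\mathcal E})\le4|\mathcal X|/(n\eta_0). \tag{9}$$

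*Bias and weights.* The Cauchy–Schwarz inequality gives $b_\ell(\theta)\le(2|\mathcal X|\,\Xi)^{1/2}$. For an individual $i$ in group $z$, let $\mathcal X_i$ be the set of points of $\mathcal X$ whose nearest member of that group is $i$. Two points $x,x'\in\mathcal X_i$ satisfy $\|x-x'\|\le2\max\{d_z(x),d_z(x')\}$. A disc of radius $2d$ has area less than $13d^2$. Integrating over pairs of points, and using $|c_i|\le|\mathcal X_i|$, we obtain

$$\sigma_\ell(\theta)^2\le\sum_i|\mathcal X_i|^2\le26\,\Xi.$$

*Noise.* A tent function is a translated characteristic function. That is, $\phi_\ell(t)=\int e^{\mathrm i\omega^T(t-o)}\,d\varpi(\omega)$ for a probability measure $\varpi$. In group $z$, we have $c_i=\pm\int_{\mathcal X_i}\phi_\ell(x-z\theta)\,dx$, with one sign for the whole group. Therefore

$$\sup_\theta\Big\|\sum_ic_i\zeta_i\Big\|\le N_\ell:=\sum_{z=0}^1\int\Big\|\sum_{i\in\text{group }z}\zeta_i\int_{\mathcal X_i}e^{\mathrm i\omega^Tx}\,dx\Big\|\,d\varpi(\omega).$$

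The $\zeta_i$ are conditionally independent and centred, so $E(N_\ell\mid\mathcal F)\le2(26\,\Xi)^{1/2}$.

By (4) and (8), on $\mathcal E$ every passing $\theta$ satisfies

$$\|H_\ell(\theta-\theta_j^*)\|\le2M(2|\mathcal X|\,\Xi)^{1/2}+\kappa_\ell(26\,\Xi)^{1/2}+N_\ell.$$

The right side does not depend on $\theta$. By (9), its expectation on $\mathcal E$ is of order $n^{-1/2}$. Markov's inequality completes the proof. ∎

**Proof of Theorem 5.1.** Let $\beta_0\in C_{1-\alpha}$. Since $v>L/2$, the line of slope $\beta_0$ meets $\mathcal R_j$ at some point $\theta$, for some $j\in V^*$. By the definition of $\mathcal R_j$, there is a set $A$ with $|A|\le a$ such that

$$\theta=t(1,\beta_0)^T\ \text{ passes test }(j,J),\qquad J=(A\cup A^*)\setminus\{j\}. \tag{10}$$

There are finitely many such pairs $(j,J)$, so we may fix one. As in the proof of Theorem 3.2(a), Lemma A.1 applies. With indicator features, $m(t)$ is the probability vector $G(t,\cdot)$. So the Lipschitz function $m$ has no nonzero period. This has two consequences.

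First, for each $\delta\ne0$ there is an $\ell$ with $H_\ell(\delta)\ne0$. Otherwise the continuous function $m(\cdot+\delta)-m$ would integrate to zero against all tents, and would vanish.

Second, $H_\ell$ is continuously differentiable, with Jacobian $\nabla H_\ell(\delta)=\int\phi_\ell(t-\delta)\nabla m(t)\,dt$. For each unit vector $u$, there is an $\ell$ with $\nabla H_\ell(0)u\ne0$. Otherwise $(\nabla m)u=0$ almost everywhere, and $u$ would be a period of $m$.

By the second fact and compactness of the unit circle, finitely many $\ell$ give $\max_\ell\|H_\ell(\delta)\|\ge c\|\delta\|$ in a neighbourhood of the origin, for some $c>0$. The first fact and compactness handle the rest of the square $\|\delta\|_\infty\le2\bar\theta$. Thus there are $\ell_0$ and $c>0$ such that

$$\max_{\ell\le\ell_0}\|H_\ell(\delta)\|\ge c\|\delta\|\qquad\text{whenever }\|\delta\|_\infty\le2\bar\theta.$$

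The lower bounds on $f$ and $w$ supply the constant $\eta_0$ of Lemma A.3. Hence $\|\theta-\theta_j^*\|=O_p(n^{-1/2})$, uniformly over passing $\theta$. Since $\gamma_j^*\ne0$, the same rate holds for $|\beta_0-\beta^*|$. ∎

**Proof of Theorem 5.2.** Write $\lesssim$ for inequalities up to constants that do not depend on $n,g,p,\rho$ or $w$. Let $\Pi$ be the $L\times2$ matrix with rows $(\gamma_k^*,\pi_k^*)$. Let $R$ be the matrix with $RX=(D,\,Y-\beta^*D)^T$. Then $RX=\Pi^TZ+(\xi,\epsilon)^T$.

(a) Take $(j,J)$ and $\theta$ as in (10), and let $\Pi_W$ contain the rows of $\Pi$ that belong to $W$. Given $X-\theta_j^*Z_j=t$ and $Z_J=0$, the population probability that $W=z$ is proportional to

$$\mathrm{pr}(W=z)\exp\big(z^T\Pi_W\Sigma^{-1}Rt-\tfrac12z^T\Pi_W\Sigma^{-1}\Pi_W^Tz\big).$$

The Jacobian of $m$ is therefore $\mathrm{cov}\{\psi(W),W\mid t\}\,\Pi_W\Sigma^{-1}R$. This formula holds for every $J$ and is bounded on $\mathcal N(2K)$, which justifies the choice of $M$.

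Likewise, the conditional mean $\bar m(t)$ of $W$ has Jacobian $\mathrm{cov}(W\mid t)\,\Pi_W\Sigma^{-1}R$. For $t$ in a fixed compact set, the conditional probabilities are at least a constant multiple of the unconditional ones. So the eigenvalues of $\mathrm{cov}(W\mid t)$ are bounded away from zero there.

Put $\delta=\theta-\theta_j^*$, $u=\Sigma^{-1}R\delta$ and $y=\Pi_Wu$. Integrating the Jacobian along a segment gives

$$\|y\|^2\lesssim y^T\{\bar m(t+\delta)-\bar m(t)\},\qquad t\in\mathrm{supp}\,\phi_1.$$

For either choice of features, $\bar m$ is a fixed linear function of $m$. Integrating against $\phi_1$ therefore gives $\|y\|\lesssim\|H_1(\delta)\|$.

The overlap condition lets us apply Lemma A.3 with $\ell_0=1$ to each of the finitely many pairs $(j,J)$. With probability at least $1-\alpha'$, we then have $\|\Pi_Wu\|\lesssim n^{-1/2}$ for all of them and all passing $\theta$.

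The vector $W$ includes a valid instrument, whose row gives $|u_1|\lesssim1/(\sqrt n\,g)$. It also includes an instrument with $|\pi_k^*|\ge p$. Since $|\gamma_k^*|\le Kg$, that row gives $|u_2|\lesssim1/(\sqrt n\,p)$. Consequently,

$$|(\Sigma u)_1|\lesssim\frac1{\sqrt n}\Big(\frac1g+\frac1p\Big),\qquad|(\Sigma u)_2|\lesssim\frac1{\sqrt n}\Big(\frac{|\rho|}g+\frac1p\Big).$$

For large $c_1$, the first bound is at most $g/2$. Finally,

$$t(1,\ \beta_0-\beta^*)^T=R\theta=(\gamma_j^*,0)^T+\Sigma u.$$

So $|t|\ge g/2$ and $|\beta_0-\beta^*|\le2|(\Sigma u)_2|/g$. This proves (6).

(b) Let $A$ consist of the $\min(a,|B^*|)$ invalid instruments with the largest $|\pi_k^*|$. Let $\Pi_0$ contain the rows of $\Pi$ outside $A$, all of which have $|\pi_k^*|\le p$. For a small constant $c>0$, set

$$\Delta=\begin{pmatrix}\Delta_1&\Delta_2\\ \Delta_2&0\end{pmatrix},\qquad \Delta_1=c\,\mathrm{sign}(\rho)\min\Big(1,\frac1{\sqrt n\,g^2}\Big),\qquad \Delta_2=c\min\Big(1,\frac1{\sqrt n\,gp}\Big).$$

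Define a second population $P'$, in the same coordinates $RX$, by keeping the law of $Z$ and the rows in $A$, and replacing

$$\Sigma\ \text{ by }\ \Sigma'=\Sigma+\Sigma\Delta\Sigma,\qquad \Pi_0\ \text{ by }\ \Pi_0'=\Pi_0(I+\Delta\Sigma).$$

The rows in $V^*$ remain proportional to one another. So $P'$ is a model (1) in which all of $V^*$ is valid, with effect

$$\beta'=\beta^*+\frac{\Delta_1\Sigma_{12}+\Delta_2\Sigma_{22}}{1+\Delta_1\Sigma_{11}+\Delta_2\Sigma_{12}}.$$

For small $c$, the model $P'$ belongs to $\mathcal N(2K)$. Both terms in the numerator are nonnegative, so $\beta'-\beta^*$ is at least a constant multiple of the expression in braces in (7).

The construction gives

$$\Pi_0'\Sigma'^{-1}=\Pi_0\Sigma^{-1},\qquad \Pi_0'\Sigma'^{-1}\Pi_0'^T=\Pi_0\Sigma^{-1}\Pi_0^T+\Pi_0\Delta\Pi_0^T.$$

In the true population, the probability that $Z_{A^c}=z$ given $(X,Z_A)$ is proportional to

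$$\mathrm{pr}(Z_{A^c}=z)\exp\big\{z^T\Pi_0\Sigma^{-1}(RX-\Pi_A^TZ_A)-\tfrac12z^T\Pi_0\Sigma^{-1}\Pi_0^Tz\big\},$$

where $\Pi_A$ contains the rows in $A$. The same holds under $Q$, since $A^*$ is empty. Under $P'$, this expression is multiplied by $\exp(-\tfrac12z^T\Pi_0\Delta\Pi_0^Tz)$, and

$$|z^T\Pi_0\Delta\Pi_0^Tz|\lesssim|\Delta_1|g^2+\Delta_2\,gp\le2c/\sqrt n.$$

Let $Q'$ have the same law of $(X,Z_A)$ as $Q$, and the conditional law of $Z_{A^c}$ from $P'$. Then $|\log(dQ'/dQ)|\lesssim c/\sqrt n$, so the squared Hellinger distance between $Q$ and $Q'$ is $\lesssim c^2/n$. For small $c$, their $n$-fold products are within $\alpha'$ in total variation.

The density $dQ'/dP'$ is a function of $(X,Z_A)$. By Lemma A.2, $Q'$ is a limit of laws selected from $P'$ according to (2). So $C'$ contains $\beta'$ with probability at least $1-\alpha$ under $Q'$, and hence with probability at least $1-\alpha-\alpha'$ under $Q$. It also contains $\beta^*$ with probability at least $1-\alpha$ under $Q$. It therefore contains both with probability at least $1-2\alpha-\alpha'$, which proves (7). ∎
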